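\documentclass{article}
\usepackage{amsmath, amssymb, amsthm, url, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of the average distance theorem at density $1/8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Fang and Huang recently showed that, among subsets of $\{0,1\}^n$ of density $\frac18$, the $(n-3)$-dimensional subcubes are the only minimizers of the average pairwise Hamming distance. We give a short proof of their theorem, including the equality case. It rests on one observation: suitably normalized, the odd part of the indicator function takes only values divisible by $4$.
\end{abstract}

\section{Introduction}
The Hamming distance $d_H(x,y)$ counts the positions in which two binary vectors $x$ and $y$ differ. For a nonempty set $\mathcal F\subset\{0,1\}^n$, let $D(\mathcal F)$ be the expectation of $d_H(X,Y)$, where $X$ and $Y$ are independent uniform elements of $\mathcal F$. In 1977, Ahlswede and Katona \cite{AK77} asked how small $D(\mathcal F)$ can be when $n$ and $|\mathcal F|$ are prescribed.

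At density $2^{-k}$ the obvious competitor is a subcube of codimension $k$, for which $D(\mathcal F)=\frac{n-k}{2}$. It is optimal for $k=1$ by a result of Alth\"ofer and Sillke \cite{AS92}, and for $k=2$ by the linear programming bound of Fu, Wei, and Yeung \cite{FWY01}. For $k=5$ it can be beaten by sets close to Hamming balls, as discussed in \cite{FH26}. Yu \cite{Y25} proved that Hamming balls are asymptotically optimal at every sufficiently small density. He also raised the case $k=3$, which was settled by Fang and Huang \cite{FH26}.

\begin{theorem}[Fang and Huang]\label{thm_main}
Every $\mathcal F\subset\{0,1\}^n$ with $|\mathcal F|=2^{n-3}$ satisfies $D(\mathcal F)\ge\frac{n-3}{2}$. The sets attaining this bound are exactly the $(n-3)$-dimensional subcubes.
\end{theorem}

The proof in \cite{FH26} passes through a sharp bound on $\mathbb E(|S|-2)_+$ for weighted sums $S$ of random signs. That bound needs a trigonometric majorant of $(|u|-2)_+$ and an inequality between two products of cosines. Both must be exact at the subcube, and their case analyses make up the main work.

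In this note we avoid all three of these sharp inequalities. We show that the sharp part of the theorem, including uniqueness, comes from the fact that $p^2\ge 2p$ for even integers $p$ and $q^2\ge q$ for integers $q$. The remaining sets are far from subcubes, and one crude estimate excludes them. For that estimate we borrow from \cite{FH26} the idea of testing against two cosines of period $4$ and bounding the resulting products by Gaussians. The threshold $\frac12$ in our case distinction also appears in their Lemma 2.2. The new ingredient is Lemma \ref{lem_large}, whose integrality step is a variant of the familiar bound of a level-$1$ Fourier coefficient by the corresponding influence (see \cite[Chapter 2]{OD14}). No result from these works is assumed below.

\section{The proof}
We identify the cube with $\{-1,1\}^n$, and write $\mathbb E$ for the average over a uniform point $x$ of the whole cube. Fix $\mathcal F$ with $|\mathcal F|=2^{n-3}$, so that $n\ge3$, and put
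$$m_i=\frac1{|\mathcal F|}\sum_{x\in\mathcal F}x_i,\qquad s=\sum_{i=1}^n m_i^2.$$
Negating and permuting coordinates preserves both distances and subcubes, so we may assume
$$1\ge m_1\ge m_2\ge\cdots\ge m_n\ge0.$$
We begin with the usual reduction to level-$1$ Fourier weight (see \cite{XF98}), which turns our goal into $s\le 3$.

\begin{lemma}\label{lem_reduction}
We have $D(\mathcal F)=\frac{n-s}{2}$.
\end{lemma}
\begin{proof}
Average the identity $d_H(x,y)=\frac12\sum_i(1-x_iy_i)$ over $x,y\in\mathcal F$.
\end{proof}

Let $f$ be the indicator function of $\mathcal F$, and define
$$g(x)=4\bigl(f(x)-f(-x)\bigr).$$
We have $\mathbb E[f(x)x_i]=m_i/8=-\mathbb E[f(-x)x_i]$. Also $|g|\le4$, and $g$ vanishes outside $\mathcal F\cup(-\mathcal F)$, a set of density at most $\frac14$. Therefore
\begin{equation}\label{eq_g}
g(x)\in4\mathbb Z,\qquad \mathbb E[g\,x_i]=m_i,\qquad \mathbb E[g^2]\le4.
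\end{equation}
The last two facts and Bessel's inequality give $s\le4$. We gain the missing $1$ by using the first fact, in two different ways according to the size of $m_3$. The next lemma is the one to use when $m_3>\frac12$.

\begin{lemma}\label{lem_large}
We have $s\le 3-(1-m_3)(2m_3-1)$.
\end{lemma}
\begin{proof}
Let subscripts on $\mathbb E$ indicate averaging over the listed coordinates only. Then
$$g=x_2\,p+x_3\,q+r,\quad\text{where}\quad p=\mathbb E_{x_2}[x_2g],\quad q=\mathbb E_{x_2,x_3}[x_3g],\quad r=\mathbb E_{x_2,x_3}[g].$$
None of $p,q,r$ depends on $x_2$, and neither $q$ nor $r$ depends on $x_3$. Hence the three summands are orthogonal.

Each value of $p$ is the mean of two multiples of $4$, so it is an even integer, and $\mathbb E[p^2]\ge2\,\mathbb E[p]=2m_2$. Each value of $q$ is the mean of four multiples of $4$, so it is an integer, and $\mathbb E[q^2]\ge\mathbb E[q]=m_3$. Finally, $\mathbb E[r\,x_i]=m_i$ for $i\notin\{2,3\}$, so Bessel's inequality gives $\mathbb E[r^2]\ge s-m_2^2-m_3^2$. Adding these three bounds,
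$$4\ge\mathbb E[g^2]\ge s+m_2(2-m_2)+m_3(1-m_3).$$
Since $t(2-t)$ increases on $[0,1]$, we may replace $m_2$ by $m_3$. This leaves $s\le4-3m_3+2m_3^2$, which is the claimed bound.
\end{proof}

For the other range we need a lower bound on $t^2$ that depends only on $t$ modulo $2\pi$. It is a rough substitute for \cite[Lemma 2.3]{FH26}.

\begin{lemma}\label{lem_cos}
For every real $t$, we have $17t^2\ge44-48\cos t+4\cos2t$.
\end{lemma}
\begin{proof}
The left side minus the right side vanishes at $t=0$, as does its derivative. Its second derivative is $34-48\cos t+16\cos 2t=2(3-4\cos t)^2\ge0$.
\end{proof}

\begin{lemma}\label{lem_small}
If $m_3\le\frac12$, then $s<3$.
\end{lemma}
\begin{proof}
Suppose that $s\ge3$. Let $L=\sum_j m_jx_j$ and $T=\frac\pi2(L-g)$. By \eqref{eq_g} we have $\mathbb E[gL]=s=\mathbb E[L^2]$, so
$$\mathbb E[T^2]=\frac{\pi^2}{4}\bigl(\mathbb E[g^2]-s\bigr)\le\frac{\pi^2}{4}.$$
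Because $g$ is divisible by $4$, we have $e^{iT}=\prod_j e^{i\pi m_jx_j/2}$, and the factors are independent. Recall that $0\le\cos t\le e^{-t^2/2}$ on $[0,\frac\pi2]$, which follows by integrating $\tan t\ge t$. Applying this to every factor in the first product below, and to the factors with $j\ge3$ in the second, we get
\begin{align*}
\mathbb E[\cos T]&=\prod_{j}\cos\frac{\pi m_j}{2}\le e^{-\pi^2s/8}\le e^{-3\pi^2/8},\\
\bigl|\mathbb E[\cos2T]\bigr|&=\prod_{j}|\cos\pi m_j|\le e^{-\pi^2(s-m_1^2-m_2^2)/2}\le e^{-\pi^2/2}.
\end{align*}
Both bounds are less than $\frac1{40}$, as $e^{-3\pi^2/8}=0.0246\ldots$. Lemma \ref{lem_cos} now gives
$$42>\frac{17\pi^2}{4}\ge17\,\mathbb E[T^2]\ge44-\frac{48}{40}-\frac4{40}=42.7,$$
a contradiction.
\end{proof}

The two ranges together give the bound and its equality case at once.

\begin{proof}[Proof of Theorem \ref{thm_main}]
An $(n-3)$-dimensional subcube has $s=3$. By Lemma \ref{lem_reduction}, it therefore suffices to show that $s\ge3$ forces $\mathcal F$ to be such a subcube.

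If $s\ge3$, then $m_3>\frac12$ by Lemma \ref{lem_small}, and so $m_3=1$ by Lemma \ref{lem_large}. Thus $m_1=m_2=m_3=1$, which means that $\mathcal F$ lies in the subcube $\{x: x_1=x_2=x_3=1\}$. Both sets have $2^{n-3}$ elements, so they coincide.
\end{proof}

\section{Concluding Remarks}
For the subcube $\{x: x_1=x_2=x_3=1\}$ we have $g=x_1+x_2+x_3+x_1x_2x_3$. In the notation of Lemma \ref{lem_large}, this gives $p=1+x_1x_3\in\{0,2\}$, $q=1$ and $r=x_1$, so every step of that lemma is an equality. This is why Lemmas \ref{lem_cos} and \ref{lem_small} can afford to be wasteful. The constants in Lemma \ref{lem_cos} were found simply by integrating $(3-4\cos t)^2$ twice.

Fang and Huang expect subcubes to be optimal at density $\frac1{16}$ as well, and our argument does not decide this. There the corresponding function $g=8(f(x)-f(-x))$ takes values in $8\mathbb Z$, while the linear part $L$ has variance $4$ at the conjectured extremum. Such a sum is far from equidistributed modulo $8$, so the analogue of Lemma \ref{lem_small} would need a further idea.

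\end{document}
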